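\documentclass{amsart}
\usepackage{enumerate,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand\Bc{{\mathcal{B}}}
\newcommand\Cpx{{\mathbb C}}
\newcommand\Disk{{\mathbb D}}
\newcommand\eps{\varepsilon}
\newcommand\Llog{{\mathcal{L}_{\log}}}
\newcommand\Mcal{{\mathcal{M}}}
\newcommand\Sc{{\mathcal{S}}}

\begin{document}

\title[A short proof of the decomposition theorem]
{A short proof of the upper triangular decomposition theorem for log-integrable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dykema, Sukochev and Zanin that a log-integrable operator $T$
affiliated to a tracial von Neumann algebra is the sum of a normal operator with the same Brown measure
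and an operator whose Brown measure is concentrated at zero.
The invariant projections needed for this are obtained by applying Weyl's inequality to the conjugates of $T$ by
$(1+T^*T+\cdots+T^{*n}T^n)^{1/2}$; the Haagerup--Schultz invariant subspace theorem is not assumed.
The proof uses no free probability, ultrapowers or direct integrals,
and it produces the projections and both summands without enlarging the algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mcal$ be a von Neumann algebra with a normal, faithful, tracial state $\tau$.
Brown~\cite{Brown} attached to each $T\in\Mcal$ a probability measure $\nu_T$ on $\Cpx$,
which for a matrix is the normalized counting measure of the eigenvalues.
Haagerup and Schultz~\cite{HS2} proved that every splitting of $\nu_T$ along a Borel set is realized by a $T$-invariant projection.
Using these projections, Dykema, Sukochev and Zanin~\cite{DSZ1} obtained an analogue of Schur's triangular form for $T$.

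The Brown measure is defined~\cite{HS1} on the larger algebra $\Llog(\Mcal,\tau)$
of affiliated operators $T$ with $\tau(\log^+|T|)<\infty$.
In~\cite{DSZ2}, Dykema, Sukochev and Zanin extended both the projections and the triangular form to this class,
at the cost of enlarging $\Mcal$.
The purpose of this paper is to give short proofs of these two theorems, working inside $\Mcal$ throughout.

The first of them provides the projections.

\begin{thm}\label{thm:proj}
Let $T\in\Llog(\Mcal,\tau)$.
To each Borel set $\Bc\subseteq\Cpx$ there corresponds exactly one projection $P=P(T,\Bc)\in\Mcal$ with the following properties:
\begin{enumerate}[{\rm (a)}]
\item $TP=PTP$;
\item $\tau(P)=\nu_T(\Bc)$;
\item when $0<\nu_T(\Bc)<1$, the Brown measures of $TP$ and of $(1-P)T$, computed in $P\Mcal P$ and in $(1-P)\Mcal(1-P)$,
are the normalized restrictions of $\nu_T$ to $\Bc$ and to $\Cpx\setminus\Bc$, respectively.
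\end{enumerate}
Moreover, $\Bc_1\subseteq\Bc_2$ implies $P(T,\Bc_1)\le P(T,\Bc_2)$.
\end{thm}

The second, which is the main result, is the decomposition.

\begin{thm}\label{thm:decomp}
For every $T\in\Llog(\Mcal,\tau)$ there are $N,Q\in\Llog(\Mcal,\tau)$ such that
\begin{enumerate}[{\rm (a)}]
\item $T=N+Q$;
\item $N$ is normal and $\nu_N=\nu_T$;
\item $\nu_Q=\delta_0$.
\end{enumerate}
\end{thm}

These statements contain Theorems~1.1 and~1.2 of~\cite{DSZ2} and are somewhat stronger.
There, the projections lie in an ultrapower of $\Mcal*L(\mathbb F_4)$ and are not shown to be unique,
while the decomposition takes place in a further extension and assumes that $\Mcal$ has separable predual.
The spectrality of traces, \cite[Theorem~1.3]{DSZ2}, is an application that is deduced there from the decomposition;
we do not repeat that deduction.
Nor do we consider hyperinvariance, which is proved in~\cite{HS2} for bounded $T$ and is not part of the theorems of~\cite{DSZ2}.

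The only earlier proof of these theorems that we know is the one in~\cite{DSZ2}.
Following~\cite{HS2}, it perturbs $T$ by a quotient of free circular elements, integrates the resolvent in $\mathcal L_p$ with $p<1$,
and removes the perturbation in an ultrapower.
To identify $\nu_Q$, it constructs a substitute for a conditional expectation in a second ultrapower
and applies the reduction theory of~\cite{DNSZ}.
None of this is needed below, and we use no result of \cite{HS2}, \cite{DSZ1} or~\cite{DSZ2}.
Besides standard facts about affiliated operators, we rely only on the basic properties of the Brown measure listed in Theorem~\ref{thm:brown}.

Some of our ideas are borrowed.
The sums $\sum T^{*k}T^k$ are a classical tool for finding a norm in which $T$ is a contraction; see Stein~\cite{Stein} and Rota~\cite{Rota}.
The ordering of the plane by a space-filling curve, the resulting operator $N$,
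and the use of regularized determinants of diagonal blocks all come from~\cite{DSZ1,DSZ2}.
In particular, Lemma~\ref{lem:blocks} is in~\cite{DSZ1} for bounded operators, with a different proof.
For bounded operators, Lemma~\ref{lem:compare} follows from the results of~\cite{HS2}.
To our knowledge, the arguments proving Lemma~\ref{lem:key} and Proposition~\ref{prop:diag} are new.

\medskip
Section~\ref{sec:prelims} fixes notation and states the results that we quote, and Section~\ref{sec:strategy} outlines the argument.
Section~\ref{sec:intertwine} contains two lemmas about intertwining operators.
Theorem~\ref{thm:proj} is proved in Section~\ref{sec:proj}, and Theorem~\ref{thm:decomp} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelims}

We write $\Disk$ for the open unit disk and $m$ for Lebesgue measure on $\Cpx$.
We put $\log^\pm x=\max(\pm\log x,0)$.

\subsection{Affiliated operators and invariant projections}

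The closed, densely defined operators affiliated to $\Mcal$ form a $*$-algebra $\Sc(\Mcal,\tau)$
under the closures of the sum and product~\cite{Nelson}.
All algebraic identities below are meant in this algebra.
Its order is preserved by the maps $A\mapsto X^*AX$ and is reversed by inversion of positive invertible elements.
If $X$ has left support $l$ and right support $r$, then $YX=0$ is equivalent to $Yl=0$, and $XY=0$ is equivalent to $rY=0$.

A projection $p\in\Mcal$ is {\em $T$-invariant} if $(1-p)Tp=0$.
The supremum $p$ of a family of $T$-invariant projections $p_i$ is $T$-invariant,
because the right support of $(1-p)T$ is orthogonal to every $p_i$.
The same holds for infima, since $p$ is $T$-invariant exactly when $1-p$ is $T^*$-invariant.

\subsection{Singular value function}

For $A\in\Sc(\Mcal,\tau)$ and $s\ge0$, let
\[
\mu(s,A)=\inf\{x\ge0\mid\tau(1_{(x,\infty)}(|A|))\le s\}.
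\]
This function is decreasing in $s$ and finite for $s>0$, and $\mu(0,A)=\|A\|$.
Its distribution on $(0,1)$ is the distribution of $|A|$ under $\tau$.
We use the following standard properties~\cite[\S2]{FK}:
$\mu(\cdot,A^*)=\mu(\cdot,A)$; if $A^*A\le B^*B$, then $\mu(\cdot,A)\le\mu(\cdot,B)$; and
\begin{equation}\label{eq:mu}
\mu(s+t,A+B)\le\mu(s,A)+\mu(t,B),\qquad\mu(s+t,AB)\le\mu(s,A)\mu(t,B).
\end{equation}
If a sequence $h_n$ of positive elements of $\Mcal$ decreases to $0$, then
\begin{equation}\label{eq:muto0}
\mu(s,h_n)\le\tau(h_n)/s\to0,\qquad(s>0).
\end{equation}

\subsection{Fuglede--Kadison determinant and Brown measure}\label{subsec:brown}

For $A\in\Llog(\Mcal,\tau)$, the logarithm of the Fuglede--Kadison determinant is
\[
L(A)=\tau(\log|A|)=\int_0^1\log\mu(s,A)\,ds\in[-\infty,\infty).
\]
The next theorem collects Propositions~2.5 and~2.6, Theorem~2.7, Lemma~2.20 and Proposition~2.24 of~\cite{HS1}.

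\begin{thm}\label{thm:brown}
The set $\Llog(\Mcal,\tau)$ is a $*$-subalgebra of $\Sc(\Mcal,\tau)$ containing $\Mcal$.
For $A$ and $B$ in this algebra, the following hold.
\begin{enumerate}[{\rm (a)}]
\item\label{it:mult} $L(AB)=L(A)+L(B)$.
\item\label{it:def} There is a unique probability measure $\nu_A$ on $\Cpx$, the Brown measure, such that
$\int\log^+|z|\,d\nu_A(z)<\infty$ and
\[
L(A-\lambda)=\int_\Cpx\log|z-\lambda|\,d\nu_A(z),\qquad(\lambda\in\Cpx).
\]
\item\label{it:weyl} {\rm(Weyl's inequality)} $\int\log^+|z|\,d\nu_A(z)\le\tau(\log^+|A|)$.
\item\label{it:add} If $p\ne0,1$ is an $A$-invariant projection, then
\[
\nu_A=\tau(p)\,\nu_{pAp}+\tau(1-p)\,\nu_{(1-p)A(1-p)},
\]
where the measures on the right are computed in $p\Mcal p$ and in $(1-p)\Mcal(1-p)$, with their normalized traces.
\end{enumerate}
\end{thm}

By~\eqref{it:mult} and~\eqref{it:def}, we have $L(SAS^{-1})=L(A)$ and $\nu_{SAS^{-1}}=\nu_A$ whenever $S$ and $S^{-1}$ belong to $\Llog(\Mcal,\tau)$.
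By~\eqref{it:def}, the Brown measure of $aA+b$ is the image of $\nu_A$ under $z\mapsto az+b$,
and the Brown measure of a normal operator is its spectral distribution.
By~\eqref{it:weyl}, the Brown measure of a contraction is concentrated in $\overline\Disk$.
Finally, if $L(A)>-\infty$, then subtracting $\int\log|z|\,d\nu_A(z)=\tau(\log|A|)$ from~\eqref{it:weyl} gives
\begin{equation}\label{eq:weyl-}
\int_\Cpx\log^-|z|\,d\nu_A(z)\le\tau(\log^-|A|).
\end{equation}

It is convenient not to normalize in corners.
For a projection $e\in\Mcal$, put
\[
\nu_{A,e}=\tau(e)\,\nu_{eAe},\qquad L_e(A)=\int_0^{\tau(e)}\log\mu(s,eAe)\,ds,
\]
where $\nu_{eAe}$ is computed in $e\Mcal e$, and $\nu_{A,0}=0$.
Thus $\nu_{A,e}$ has total mass $\tau(e)$, and $L_e(A-\lambda)=\int\log|z-\lambda|\,d\nu_{A,e}(z)$.
If $p\le q$ are projections and $(q-p)Ap=0$, then~\eqref{it:add}, applied in $q\Mcal q$, gives
\begin{equation}\label{eq:add}
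\nu_{A,q}=\nu_{A,p}+\nu_{A,q-p},\qquad L_q(A)=L_p(A)+L_{q-p}(A).
\end{equation}

We will also use the function
\[
u(z)=\frac1\pi\int_\Disk\log|z-\lambda|\,dm(\lambda)
=\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|>1,\end{cases}
\]
which is a continuous, strictly increasing function of $|z|$.
By Fubini's theorem,
\begin{equation}\label{eq:avg}
\frac1\pi\int_\Disk L_e(A-\lambda)\,dm(\lambda)=\int_\Cpx u\,d\nu_{A,e}.
\end{equation}
The right side is finite.
Applying this to translates of $A$, we see that $\lambda\mapsto L_e(A-\lambda)$ is locally integrable, hence finite almost everywhere.

\section{Strategy of the proofs}\label{sec:strategy}

For Theorem~\ref{thm:proj}, the essential task is to find one nonzero invariant projection
whose Brown measure lies in $\overline\Disk$, given that $\nu_T(\Disk)>0$.
Let $G_n=\sum_{k=0}^nT^{*k}T^k$.
The inverses $G_n^{-1}$ are bounded and decrease to a limit $H$, and we take the support of $H$.
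There are three steps.
\begin{enumerate}[{\rm (a)}]
\item The conjugate $T_n$ of $T$ by $G_n^{1/2}$ satisfies $T_n^*T_n\ge1-G_n^{-1}$.
If $H$ were zero, Weyl's inequality would therefore force $\nu_T(\Disk)=0$.
\item The operator $H^{1/2}$ intertwines $T$ with a contraction.
Injective intertwiners preserve Brown measure, so the support of $H$ is a projection of the required kind.
\item A maximality argument then gives the projections for open sets, and outer regularity gives them for Borel sets.
\end{enumerate}

For Theorem~\ref{thm:decomp}, the difficulty is to prove $\nu_{T-N}=\delta_0$.
Approximating $N$ by step operators does not immediately suffice, because $L$ is only upper semicontinuous.
We replace $L$ by a continuous regularization, and average over the spectral parameter $\lambda$.
Since Lebesgue measure is translation invariant, the total error made on all the diagonal blocks
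is then bounded by an error for $T$ alone, however fine the blocks are.

\section{Intertwiners and Brown measure}\label{sec:intertwine}

The point of the first lemma is that $X$ may have determinant zero.

\begin{lem}\label{lem:intertwine}
Suppose $A,B\in\Llog(\Mcal,\tau)$ and $X\in\Mcal$ satisfy $XA=BX$.
Let $l$ and $r$ be the left and right supports of $X$.
Then $l$ is $B$-invariant, $1-r$ is $A$-invariant, and $\nu_{A,r}=\nu_{B,l}$.
\end{lem}
\begin{proof}
{\em Step 1: $X$ is positive and injective.}
The contractions $h_n=(1+nX)^{-1}$ decrease to $0$.
The operator
\[
A_n=(1+nX)A(1+nX)^{-1}=(A+nBX)h_n=B+(A-B)h_n
\]
satisfies $L(A_n)=L(A)$.
By~\eqref{eq:mu}, for $0<2t<s$ we have
\[
\mu(s,A_n)\le\mu(s-2t,B)+\mu(t,A-B)\,\mu(t,h_n).
\]
Using~\eqref{eq:muto0} and then letting $t\to0$, we get $\limsup_n\mu(s,A_n)\le\mu(s,B)$ at every continuity point $s$ of $\mu(\cdot,B)$.
Also $\mu(s,A_n)\le\mu(s/2,B)+\mu(s/2,A-B)$, and $\log^+$ of this bound is integrable on $(0,1)$.
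Fatou's lemma now gives $L(A)\le L(B)$.
The same argument applied to $XB^*=A^*X$ gives the opposite inequality.
Replacing $A$ and $B$ by $A-\lambda$ and $B-\lambda$, we conclude that $\nu_A=\nu_B$.

\smallskip\noindent
{\em Step 2: The general case.}
From $(1-l)BX=(1-l)XA=0$ and $XA(1-r)=BX(1-r)=0$ we get $(1-l)Bl=0$ and $rA(1-r)=0$.
We may assume $X\ne0$.
If $X=V|X|$ is the polar decomposition, then
\[
|X|\,(rAr)=(V^*BV)\,|X|.
\]
By Step~1 in $r\Mcal r$, the operators $rAr$ and $V^*BV$ have the same Brown measure.
The map $Y\mapsto V^*YV$ is a trace-preserving isomorphism from $l\Mcal l$ onto $r\Mcal r$, so $\nu_{A,r}=\nu_{B,l}$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $T\in\Llog(\Mcal,\tau)$ and let $p$ and $q$ be $T$-invariant projections.
If $\nu_{T,q}$ and $\nu_{T,1-p}$ are mutually singular, then $q\le p$.
\end{lem}
\begin{proof}
Put $X=(1-p)q$, $A=qTq$ and $B=(1-p)T(1-p)$.
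Then $XA=(1-p)Tq=BX$, and the supports of $X$ satisfy $r\le q$ and $l\le1-p$.
By Lemma~\ref{lem:intertwine}, we have $rA(q-r)=0$ and $(1-p-l)Bl=0$.
Hence~\eqref{eq:add} gives
\[
\nu_{A,r}\le\nu_{A,q}=\nu_{T,q},\qquad\nu_{B,l}\le\nu_{B,1-p}=\nu_{T,1-p}.
\]
The measure $\nu_{A,r}=\nu_{B,l}$ is thus dominated by two mutually singular measures, so it vanishes.
Its mass is $\tau(r)$, so $X=0$.
\end{proof}

\section{Construction of Haagerup--Schultz projections}\label{sec:proj}

\begin{lem}\label{lem:key}
Let $T\in\Llog(\Mcal,\tau)$ satisfy $L(T)>-\infty$ and $\nu_T(\Disk)>0$.
Then there is a nonzero $T$-invariant projection $p\in\Mcal$ such that $\nu_{T,p}$ is concentrated in $\overline\Disk$.
\end{lem}
\begin{proof}
For $n\ge1$, let
\[
G_n=\sum_{k=0}^nT^{*k}T^k,\qquad H_n=G_n^{-1}.
\]
Then $G_n$ and $G_n^{1/2}$ belong to $\Llog(\Mcal,\tau)$, and
\[
1\le G_n\le G_{n+1}=1+T^*G_nT.
\]
So the $H_n$ are positive contractions, and they decrease strongly to some $H\in\Mcal$.

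\smallskip\noindent
{\em Step 1: $H\ne0$.}
The operator $T_n=G_n^{1/2}TH_n^{1/2}$ has the same determinant and the same Brown measure as $T$, and
\[
T_n^*T_n=H_n^{1/2}(G_{n+1}-1)H_n^{1/2}\ge H_n^{1/2}(G_n-1)H_n^{1/2}=1-H_n.
\]
Applying~\eqref{eq:weyl-} to $T_n$, we get
\begin{equation}\label{eq:key}
0<2\int_\Cpx\log^-|z|\,d\nu_T(z)\le\tau(\log^-(T_n^*T_n))\le-\int_0^1\log(1-\mu(s,H_n))\,ds.
\end{equation}
For $n=1$, the right side is $-L(1-H_1)=L(1+T^*T)-2L(T)$, which is finite.
If $H$ were zero, then $\mu(s,H_n)$ would decrease to $0$ for every $s>0$, by~\eqref{eq:muto0}.
The right side of~\eqref{eq:key} would then tend to $0$ by dominated convergence, a contradiction.

\smallskip\noindent
{\em Step 2: $TH^{1/2}=H^{1/2}C$ for a contraction $C\in\Mcal$.}
The operator $C_n=G_n^{1/2}TH_{n+1}^{1/2}$ satisfies
\[
C_n^*C_n=1-H_{n+1}\le1,\qquad TH_{n+1}^{1/2}=H_n^{1/2}C_n.
\]
Let $C$ be the limit of a subnet of $(C_n)$ in the weak operator topology.
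Since $H_n^{1/2}\to H^{1/2}$ strongly, $H_n^{1/2}C_n\to H^{1/2}C$ weakly along this subnet.
If $f_k=1_{[0,k]}(|T^*|)$, then $f_kT$ is bounded, so we may pass to the limit in $f_kTH_{n+1}^{1/2}=f_kH_n^{1/2}C_n$.
This gives $f_k(TH^{1/2}-H^{1/2}C)=0$ for all $k$.
Since $f_k$ increases to $1$, Step~2 is proved.

\smallskip
Let $p$ be the support of $H$; it is nonzero by Step~1.
By Step~2 and Lemma~\ref{lem:intertwine}, $p$ is $T$-invariant and $\nu_{T,p}=\nu_{C,p}$.
This measure is concentrated in $\overline\Disk$ because $pCp$ is a contraction.
\end{proof}

\begin{cor}\label{cor:open}
Let $T\in\Llog(\Mcal,\tau)$ and let $U\subseteq\Cpx$ be open, with $\nu_T(U)>0$.
Then there is a nonzero $T$-invariant projection $p\in\Mcal$ such that $\nu_{T,p}$ is concentrated in $U$.
\end{cor}
\begin{proof}
Choose $z_0\in U\cap\operatorname{supp}\nu_T$ and $a>0$ with $z_0+2a\overline\Disk\subseteq U$.
Since $L(T-\lambda)$ is finite for almost every $\lambda$, it is finite for some $\lambda$ with $|\lambda-z_0|<a$.
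The disk $\lambda+a\Disk$ has positive $\nu_T$-measure, and its closure lies in $U$.
Apply Lemma~\ref{lem:key} to $(T-\lambda)/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
By~\eqref{eq:add}, a projection $p$ has properties (a)--(c) if and only if it is $T$-invariant and $\nu_{T,p}=\nu_T|_\Bc$.
In that case $\nu_{T,1-p}=\nu_T|_{\Cpx\setminus\Bc}$.

\smallskip\noindent
{\em Step 1: Monotonicity and uniqueness.}
If $p_1$ and $p_2$ are such projections for sets $\Bc_1\subseteq\Bc_2$, then $\nu_{T,p_1}$ and $\nu_{T,1-p_2}$ are mutually singular.
So $p_1\le p_2$ by Lemma~\ref{lem:compare}.
Taking $\Bc_1=\Bc_2$ gives uniqueness.

\smallskip\noindent
{\em Step 2: Existence for an open set $U$.}
Let $\mathcal P$ be the set of $T$-invariant projections $p$ such that $\nu_{T,p}$ is concentrated in $U$; it contains $0$.
If $p$ is the supremum of a chain $(p_i)$ in $\mathcal P$, then $p$ is $T$-invariant and, by~\eqref{eq:add},
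\[
\nu_{T,p}(U)\ge\sup_i\nu_{T,p_i}(U)=\sup_i\tau(p_i)=\tau(p).
\]
So $p\in\mathcal P$.
By Zorn's lemma, $\mathcal P$ has a maximal element $p$.

Suppose $\nu_{T,1-p}(U)>0$.
Corollary~\ref{cor:open}, applied to $(1-p)T(1-p)$ in $(1-p)\Mcal(1-p)$, gives a nonzero projection $e\le1-p$
such that $(1-p-e)Te=0$ and $\nu_{T,e}$ is concentrated in $U$.
Then $p+e$ is $T$-invariant and $\nu_{T,p+e}=\nu_{T,p}+\nu_{T,e}$, contradicting maximality.
Hence $\nu_{T,1-p}(U)=0$.
Now $\nu_T=\nu_{T,p}+\nu_{T,1-p}$ shows that $\nu_{T,p}=\nu_T|_U$.

\smallskip\noindent
{\em Step 3: Existence for a Borel set $\Bc$.}
Choose open sets $U_1\supseteq U_2\supseteq\cdots\supseteq\Bc$ with $\nu_T(U_n\setminus\Bc)\to0$.
By Step~1, the projections $P(T,U_n)$ decrease.
Their infimum $p$ is $T$-invariant and has trace $\nu_T(\Bc)$.
By~\eqref{eq:add}, $\nu_{T,p}\le\nu_T|_{U_n}$ for every $n$, so $\nu_{T,p}\le\nu_T|_\Bc$.
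These two measures have the same mass, so they are equal.
\end{proof}

\section{Proof of the main result}\label{sec:main}

For $\eps>0$, a projection $e\in\Mcal$ and $A\in\Llog(\Mcal,\tau)$, put
\[
L^\eps_e(A)=\frac12\int_0^{\tau(e)}\log\big(\mu(s,eAe)^2+\eps^2\big)\,ds,
\]
and write $L^\eps=L_1^\eps$.
This quantity is finite, and it decreases to $L_e(A)$ as $\eps\downarrow0$.
The function $x\mapsto\frac12\log(x^2+\eps^2)$ has derivative at most $1/\eps$ in absolute value.
So, by~\eqref{eq:mu},
\begin{equation}\label{eq:lip}
|L_e^\eps(A)-L_e^\eps(B)|\le\tau(e)\,\|e(A-B)e\|/\eps
\end{equation}
whenever $e(A-B)e$ is bounded.

\begin{lem}\label{lem:blocks}
Let $A\in\Llog(\Mcal,\tau)$, let $0=p_0<p_1<\cdots<p_n=1$ be $A$-invariant projections, and let $e_j=p_j-p_{j-1}$.
Then $\sum_{j=1}^nL^\eps_{e_j}(A)\le L^\eps(A)$.
\end{lem}
\begin{proof}
By induction, passing to the corner $p_{n-1}\Mcal p_{n-1}$, it suffices to treat $n=2$.
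With respect to $e_1$ and $e_2$, write
\[
A=\begin{pmatrix}a&b\\0&c\end{pmatrix}\qquad\text{and put}\qquad
B=\begin{pmatrix}\alpha&\alpha^{-1}a^*b\\0&\gamma\end{pmatrix}\in\Llog(\Mcal,\tau),
\]
where $\alpha=(a^*a+\eps^2e_1)^{1/2}$ and $\gamma=(c^*c+\eps^2e_2)^{1/2}$.
Since $a\alpha^{-1}$ is a contraction,
\[
A^*A+\eps^2-B^*B=\begin{pmatrix}0&0\\0&b^*(e_1-a\alpha^{-2}a^*)b\end{pmatrix}\ge0.
\]
Hence $L(B)\le L^\eps(A)$.
By~\eqref{eq:add}, $L(B)=L_{e_1}^\eps(A)+L_{e_2}^\eps(A)$.
\end{proof}

\begin{prop}\label{prop:diag}
Let $T\in\Llog(\Mcal,\tau)$ and $N\in\Mcal$.
Suppose that for every $\eta>0$ there are $T$-invariant projections $0=p_0<p_1<\cdots<p_n=1$ commuting with $N$,
and complex numbers $z_1,\ldots,z_n$, such that the projections $e_j=p_j-p_{j-1}$ satisfy
\begin{enumerate}[{\rm (i)}]
\item\label{it:close} $\|Ne_j-z_je_j\|\le\eta$;
\item\label{it:conc} $\nu_{T,e_j}$ is concentrated in $z_j+\eta\overline\Disk$.
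\end{enumerate}
Then $\nu_{T-N}=\delta_0$.
\end{prop}
\begin{proof}
Put $Q=T-N$ and $R=\|N\|+2$.
Fix $\eps>0$ and $\eta\in(0,1)$, and take $e_j$ and $z_j$ as in the hypothesis.
By~\eqref{it:close}, each disk $z_j+\Disk$ lies in $R\Disk$.
Consider the nonnegative, locally integrable functions
\[
g_j^\eps(w)=L_{e_j}^\eps(T-w)-L_{e_j}(T-w),\qquad g^\eps(w)=L^\eps(T-w)-L(T-w).
\]
By Lemma~\ref{lem:blocks} and~\eqref{eq:add}, $\sum_jg_j^\eps\le g^\eps$ almost everywhere.

The projections $p_j$ are $Q$-invariant.
Using~\eqref{eq:add}, and then~\eqref{eq:lip} with~\eqref{it:close}, we get, for almost every $\lambda$,
\begin{align*}
L(Q-\lambda)&=\sum_jL_{e_j}(Q-\lambda)\le\sum_jL^\eps_{e_j}(Q-\lambda)
\le\frac\eta\eps+\sum_jL^\eps_{e_j}(T-z_j-\lambda)\\
&=\frac\eta\eps+\sum_jL_{e_j}(T-z_j-\lambda)+\sum_jg_j^\eps(z_j+\lambda).
\end{align*}
Average this over $\lambda\in\Disk$.
By~\eqref{eq:avg} and~\eqref{it:conc},
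\begin{align*}
\int_\Cpx u\,d\nu_Q&\le\frac\eta\eps+\sum_j\int_\Cpx u(z-z_j)\,d\nu_{T,e_j}(z)+\frac1\pi\sum_j\int_{z_j+\Disk}g_j^\eps\,dm\\
&\le\frac\eta\eps+u(\eta)+\frac1\pi\int_{R\Disk}g^\eps\,dm.
\end{align*}
The last integral does not depend on $\eta$ or on the projections.
It tends to $0$ as $\eps\downarrow0$, because $g^\eps$ is integrable on $R\Disk$ and decreases to $0$ almost everywhere.
Letting first $\eta\to0$ and then $\eps\to0$, we obtain $\int u\,d\nu_Q\le u(0)$.
Since $u(z)>u(0)$ for $z\ne0$, this forces $\nu_Q=\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Fix a continuous surjection $\rho:[0,\infty)\to\Cpx$, for instance a concatenation of Peano curves,
and let $\theta(z)=\min\rho^{-1}(\{z\})$.
Then $\rho(\theta(z))=z$ and $\theta^{-1}([0,t])=\rho([0,t])$; in particular, $\theta$ is a Borel function.
By Theorem~\ref{thm:proj}, the projections
\[
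q_t=P(T,\rho([0,t])),\qquad(t\ge0)
\]
increase with $t$.
Their traces $\tau(q_t)=\nu_T(\theta^{-1}([0,t]))$ are right continuous in $t$ and tend to $1$.
Since $\tau$ is normal and faithful, $q_t$ is right continuous and increases to $1$.
So there is a spectral measure $E$ on $[0,\infty)$, with values in $\Mcal$, such that $E([0,t])=q_t$;
moreover, $\tau\circ E=\theta_*\nu_T$.
Define
\[
N=\int_{[0,\infty)}\rho\,dE,\qquad Q=T-N.
\]
The operator $N$ is normal and affiliated to $\Mcal$, and its spectral distribution is $\rho_*\theta_*\nu_T=\nu_T$.
As $\int\log^+|z|\,d\nu_T(z)<\infty$, both $N$ and $Q$ belong to $\Llog(\Mcal,\tau)$, and $\nu_N=\nu_T$.

It remains to prove $\nu_Q=\delta_0$.
Fix $t>0$ with $q_t\ne0$; then $Nq_t$ is bounded.
Given $\eta>0$, divide $[0,t]$ into consecutive intervals $I_1=[0,t_1]$ and $I_j=(t_{j-1},t_j]$ for $2\le j\le n$,
so short that each $\rho(I_j)$ has diameter at most $\eta$.
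Put $e_j=E(I_j)$ and $z_j=\rho(t_j)$.
Then $\|Ne_j-z_je_j\|\le\eta$.
By Theorem~\ref{thm:proj} and~\eqref{eq:add}, $\nu_{T,e_j}$ is the restriction of $\nu_T$ to $\theta^{-1}(I_j)$,
and this set is contained in $\rho(I_j)\subseteq z_j+\eta\overline\Disk$.
After discarding those $e_j$ that are zero, we see that Proposition~\ref{prop:diag} applies to $Tq_t$ and $Nq_t$ in $q_t\Mcal q_t$.
It gives $\nu_{Q,q_t}=\tau(q_t)\delta_0$.
Since $q_t$ is $Q$-invariant, \eqref{eq:add} yields $\nu_Q(\{0\})\ge\tau(q_t)$.
Letting $t\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Brown}
L.~G. Brown, \emph{Lidskii's theorem in the type II case},
Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser., vol.~123, Longman, Harlow, 1986, pp.~1--35.

\bibitem{DNSZ}
K.~Dykema, J.~Noles, F.~Sukochev and D.~Zanin, \emph{On reduction theory and Brown measure for closed unbounded operators},
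arXiv:1509.03362.

\bibitem{DSZ1}
K.~Dykema, F.~Sukochev and D.~Zanin, \emph{A decomposition theorem in II$_1$-factors},
J. Reine Angew. Math. \textbf{708} (2015), 97--114.

\bibitem{DSZ2}
K.~Dykema, F.~Sukochev and D.~Zanin, \emph{An upper triangular decomposition theorem for some unbounded operators affiliated to II$_1$-factors},
arXiv:1509.03358.

\bibitem{FK}
T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators},
Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{HS1}
U.~Haagerup and H.~Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra},
Math. Scand. \textbf{100} (2007), 209--263.

\bibitem{HS2}
U.~Haagerup and H.~Schultz, \emph{Invariant subspaces for operators in a general II$_1$-factor},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009), 19--111.

\bibitem{Nelson}
E.~Nelson, \emph{Notes on non-commutative integration},
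J. Funct. Anal. \textbf{15} (1974), 103--116.

\bibitem{Rota}
G.-C. Rota, \emph{On models for linear operators},
Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

\bibitem{Stein}
P.~Stein, \emph{Some general theorems on iterants},
J. Research Nat. Bur. Standards \textbf{48} (1952), 82--83.

\end{thebibliography}

\end{document}
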